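# Extending the regular representation across a Hecke pair: Ramanujan examples and superrigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rădulescu reduced the classification of representations of a group $G$ that extend the regular representation of a commensurated subgroup $\Gamma$ to a nonabelian cohomology problem. He conjectured that the associated Ramanujan property does not depend on the cohomology class. For the modular group, every prime and every multiplier, we construct an extension that satisfies the Ramanujan property exactly, and we determine all possible norms of the Hecke operator. This disproves the conjecture. For arithmetic groups of real rank one and higher $p$-adic rank, we prove that every extension comes from the ambient Lie group, up to finite-dimensional twists.

## 1. Introduction

### Setting

Let $G$ be a countable group and $\Gamma$ a commensurated (almost normal) subgroup. The Schlichting completion $\mathcal G$ is the closure of the image of $G$ in $\operatorname{Sym}(G/\Gamma)$. The closure $K$ of the image of $\Gamma$ is a compact open subgroup.

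Let $\pi$ be a projective unitary representation of $G$, with multiplier $\omega$, on a nonzero separable Hilbert space $\mathcal H$. For an operator $x$, write $g\cdot x=\pi(g)x\pi(g)^*$. Let $\lambda_{\Gamma,\omega}$ be the twisted regular representation.

We call $\pi$ **$\Gamma$-finite** if $\pi|_\Gamma$ is contained in a multiple of $\lambda_{\Gamma,\omega}$ and has finite von Neumann dimension $d_\pi$. We call $\pi$ an **extension** if $\pi|_\Gamma\cong\lambda_{\Gamma,\omega}$.

Let $\mathcal S$ be the family of subgroups $\Gamma\cap g_1\Gamma g_1^{-1}\cap\dots\cap g_n\Gamma g_n^{-1}$. If $\pi$ is $\Gamma$-finite, the algebra
$$P_0=\bigcup_{\Delta\in\mathcal S}\pi(\Delta)'$$
has a canonical $G$-invariant trace $\tau$ (see §2). Thus $G$ acts on its tracial completion $P$, by an action denoted $\alpha_\pi$. This action induces a unitary representation $\kappa_\pi$ of $\mathcal G$ on $L^2(P)\ominus\mathbb C1$. We call $\pi$ **Ramanujan** if $\kappa_\pi$ is tempered, that is, weakly contained in the regular representation $\lambda_{\mathcal G}$.

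### Previous results

Rădulescu [R1] characterizes the existence of an extension by an equivariant tensor splitting of $L^\infty(\mathcal G)\rtimes G$. Given one extension, he classifies the others by cocycle perturbations of $\alpha_\pi$. These results do not determine which extensions exist or which are Ramanujan. The last remark of [R1] (arXiv version) conjectures that the Ramanujan property is independent of cocycle perturbation.

The standard examples arise when $G$ lies in a Lie group in which $\Gamma$ is a lattice. Square-integrable irreducible representations of the Lie group are $\Gamma$-finite [AS, GHJ]. So are direct integrals over sets of finite Plancherel measure, whose dimension is that measure times the covolume [Be, Ya].

The central example is the *modular pair*
$$\Gamma=\mathrm{PSL}_2(\mathbb Z)\subset G=\mathrm{PGL}_2^+(\mathbb Z[1/p])\subset \mathrm{PSL}_2(\mathbb R),$$
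where $+$ denotes positive determinant. Put $w=\left(\begin{smallmatrix}0&-1\\p&0\end{smallmatrix}\right)$. The Hecke operator of $\pi$ is
$$T_\pi x=\sum_{g\in\Gamma w\Gamma/\Gamma}g\cdot x,\qquad x\in L^2(\pi(\Gamma)')\ominus\mathbb C1 .$$

The projective discrete series of weight 13 is an extension. Its operator $T_\pi$ is unitarily equivalent to the classical Hecke operator on $L^2(\Gamma\backslash\mathbb H)\ominus\mathbb C1$ [R2]. The Ramanujan–Petersson conjecture predicts that its norm is $2\sqrt p$. The best known bound is $\sqrt p\,(p^{7/64}+p^{-7/64})$, due to Kim and Sarnak [KS]. The preprint [R2] also asserts the sharp bound for its essential norm; we do not use that assertion.

To my knowledge, no Ramanujan extension for the modular pair was previously known, and neither was a converse to the Lie group construction.

### New results

Put $\Gamma_0=\Gamma\cap w\Gamma w^{-1}$ and $\Gamma_0^+=\Gamma_0\cup w\Gamma_0$.

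**Theorem A.** *Let $(G,\Gamma)$ be the modular pair for any prime $p$, and let $\omega$ be any multiplier on $G$.*

1. *For every $d\in(0,\infty)$ there is a $\Gamma$-finite $\omega$-representation $\pi$ with $d_\pi=d$. The equivalence classes of such representations are in bijection with*
$$\mathcal U(\pi(\Gamma)')\backslash\,\mathcal U(\pi(\Gamma_0)')\,/\mathcal U(\pi(\Gamma_0^+)').$$
2. *There is a Ramanujan extension with multiplier $\omega$.*
3. *For every extension $\pi$, the essential spectrum of $T_\pi$ contains $[-2\sqrt p,2\sqrt p]$, and $\pi$ is Ramanujan if and only if $\|T_\pi\|=2\sqrt p$.*
4. *As $\pi$ ranges over the extensions with multiplier $\omega$, the set of values of $\|T_\pi\|$ is exactly $[2\sqrt p,p+1]$. The same holds for the essential norm.*

**Corollary.** *Rădulescu's conjecture is false for every modular pair. For every extension $\pi$, including the one of weight 13, the action $\alpha_\pi$ has two ergodic cocycle perturbations of which exactly one is Ramanujan.*

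For the second theorem, let $k$ be a number field with ring of integers $\mathcal O$. Let $\mathbf G\subset\mathrm{SL}_N$ be a simply connected, absolutely almost simple $k$-group. Assume that:

- $\mathbf G$ has rank at most one at every archimedean place, and rank one at some archimedean place;
- $\mathbf G$ has rank at least two at a finite place $\mathfrak p$.

Let $H$ be the product of the noncompact archimedean groups $\mathbf G(k_v)$. Put $\Gamma=\mathbf G(\mathcal O)$ and $G_0=\mathbf G(\mathcal O[1/\mathfrak p])$, where $\mathcal O[1/\mathfrak p]$ is the ring of elements integral outside $\mathfrak p$.

**Theorem B.**

1. *Every $\Gamma$-finite projective representation of $G_0$ is a finite or countable direct sum*
$$\bigoplus_j\sigma_j|_{G_0}\otimes\rho_j,$$
*where each $\sigma_j$ is a continuous $\Gamma$-finite projective representation of $H$, and each $\rho_j$ is a finite-dimensional projective representation of $G_0$.*
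2. *Let $G_0\le G\le\mathbf G(k)$. The irreducible $\Gamma$-finite projective representations of $G$ are exactly the representations $\sigma|_G\otimes\rho$, where $\sigma$ is an irreducible square-integrable projective representation of $H$, and $\rho$ is irreducible and finite-dimensional. Their dimension is $\operatorname{vol}(H/\Gamma)\deg(\sigma)\dim\rho$, where $\deg$ is the formal degree.*

No continuity or integrability of matrix coefficients is assumed. A place $\mathfrak p$ as above exists whenever $\mathbf G$ has absolute rank at least two. The theorem therefore applies to arithmetic lattices in groups locally isomorphic to $\mathrm{SO}(n,1)$ with $n\ge4$, $\mathrm{SU}(n,1)$ with $n\ge2$, $\mathrm{Sp}(n,1)$ and $F_4^{-20}$.

For example, take the spin group of $x_1^2+\dots+x_n^2-x_0^2$ over $\mathbb Q$, with $n\ge5$ odd and $p$ odd. The simply connected group $\mathrm{Spin}(n,1)$ has no discrete series, so every $\Gamma$-finite representation $\pi$ of $G_0$ is reducible. Then $\kappa_\pi$ has a nonzero invariant vector, while $\mathcal G$ is nonamenable. Hence **none of these representations is Ramanujan**, in contrast with Theorem A.

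Theorem A does not prove the classical conjecture for Maass forms: our Ramanujan extension is not a discrete series representation.

## 2. The trace

For a subgroup $\Delta\le G$, call $b$ a *$\Delta$-density* if $b$ is a positive trace-class operator and $\sum_{\delta\in\Delta}\delta\cdot b=1$ strongly.

A representation is $\Gamma$-finite if and only if it has a $\Gamma$-density $a$, and then $d_\pi=\operatorname{Tr}a$. Indeed, if $\mathcal H\subset\ell^2(\Gamma)\otimes\ell^2$, take $a$ to be the compression of the projection onto $\delta_e\otimes\ell^2$. Conversely, a density gives the equivariant isometry
$$\xi\mapsto\sum_\gamma\delta_\gamma\otimes a^{1/2}\pi(\gamma)^*\xi .$$

Suppose $\Delta'\le\Delta$ has finite index. A $\Delta$-density $b$ gives the $\Delta'$-density $\sum_{s\in\Delta'\backslash\Delta}s\cdot b$. A $\Delta'$-density $b'$ gives the $\Delta$-density $b'/[\Delta:\Delta']$.

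If $b,b'$ are $\Delta$-densities and $x\in\pi(\Delta)'$, then
$$\operatorname{Tr}(bx^*x)=\sum_\delta\operatorname{Tr}\big(bx^*(\delta\cdot b')x\big)=\sum_\delta\operatorname{Tr}\big((\delta^{-1}\cdot b)x^*b'x\big)=\operatorname{Tr}(b'xx^*).$$
Thus $\tau(x)=\operatorname{Tr}(bx)/\operatorname{Tr}b$ is a tracial state on $\pi(\Delta)'$, independent of $b$. It is faithful because the translates of $b$ sum to $1$.

These states are compatible with passage to finite-index subgroups, so they define a faithful trace on $P_0$. This trace is $G$-invariant, because $g\cdot b$ is a $g\Delta g^{-1}$-density.

Every element of $P_0$ is fixed by a member of $\mathcal S$. Hence the representation of $G$ on $L^2(P)$ extends continuously to $\mathcal G$. By averaging, its space of $K$-fixed vectors is $L^2(\pi(\Gamma)')$.

## 3. Proof of Theorem A

The group $G$ acts on the $(p+1)$-regular Bruhat–Tits tree [Se]. The stabilizer of the standard vertex $o$ is $\Gamma$, which is transitive on the neighbours $v_0,\dots,v_p$ of $o$. The involution $w$ exchanges $o$ with one of its neighbours.

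### 3.1 Existence and classification

Bass–Serre theory, applied to the barycentric subdivision, gives
$$G=\Gamma*_{\Gamma_0}\Gamma_0^+ .$$
The central extension $\widetilde G=\mathbb T\times_\omega G$ is the corresponding amalgam of preimages. An $\omega$-representation of $G$ is therefore a pair of $\omega$-representations of $\Gamma$ and $\Gamma_0^+$ that agree on $\Gamma_0$.

These three groups are lattices in $\mathrm{PSL}_2(\mathbb R)$, so their nontrivial conjugacy classes are infinite. Their twisted von Neumann algebras are thus II$_1$ factors, whose modules are classified by dimension.

Take a $\Gamma$-module of dimension $d$ and a $\Gamma_0^+$-module of dimension $(p+1)d/2$. Both have $\Gamma_0$-dimension $(p+1)d$. Identifying them as $\Gamma_0$-modules gives a representation $\pi$ with $d_\pi=d$.

For $u\in\mathcal U(\pi(\Gamma_0)')$, define $\pi_u$ by
$$\pi_u|_\Gamma=\pi|_\Gamma,\qquad \pi_u(g)=u\pi(g)u^*\quad(g\in\Gamma_0^+).\tag{1}$$
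Let $\pi'$ be any $\Gamma$-finite $\omega$-representation of dimension $d$. After conjugation, $\pi'|_\Gamma=\pi|_\Gamma$. By §2, the restrictions to $\Gamma_0^+$ are modules of equal dimension, so they are conjugate by a unitary $u$. This unitary commutes with $\pi(\Gamma_0)$, and $\pi'=\pi_u$.

Finally, a unitary $v$ conjugates $\pi_u$ to $\pi_{u'}$ exactly when $v\in\pi(\Gamma)'$ and $u'^*vu\in\pi(\Gamma_0^+)'$. This proves part 1.

### 3.2 A complement to the modular group

**Proposition 1.** *There are involutions $s_0,\dots,s_p\in G$ with $s_io=v_i$ such that $\Lambda=\langle s_0,\dots,s_p\rangle$ has the following properties.*

- *It is the free product of the groups $\langle s_i\rangle$ and acts simply transitively on the vertices of the tree.*
- *It is discrete in $\mathrm{PSL}_2(\mathbb R)$.*
- *The group $\Lambda\cap g\Lambda g^{-1}$ is amenable for every $g\in G\setminus\Lambda$.*

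*Proof.* **Choice of intervals.** Choose points $x_0,\dots,x_p\in\partial\mathbb H$ with trivial $\Gamma$-stabilizers and in distinct $\Gamma$-orbits. Choose disjoint closed intervals $I_i$ with $x_i$ in the interior of $I_i$. Call a triple of boundary points *separated* if its points lie in three different intervals.

The separated triples form a compact subset of the space of distinct triples, on which $\Gamma$ acts properly. So only finitely many $\gamma\in\Gamma$ map some separated triple to a separated triple. For each such $\gamma\ne e$, we have $\gamma x_i\ne x_j$ for all $i,j$. Shrinking the intervals, we obtain:

$$\text{no }\gamma\in\Gamma\setminus\{e\}\text{ maps a separated triple to a separated triple.}\tag{2}$$

**Choice of generators.** Let $D_i\subset\mathbb H$ be the closed half-plane with ideal boundary $I_i$. These half-planes are disjoint.

Some $\Gamma$-conjugate of $w$ exchanges $o$ and $v_i$, and so do all its conjugates under $\operatorname{Stab}_\Gamma(v_i)$. They act on $\mathbb H$ as half-turns. Their centres form an orbit of a lattice, which accumulates at every boundary point. Choose one of these half-turns, $s_i$, with centre in the interior of $D_i$. Since $\mathbb H\setminus D_i$ is convex,
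$$s_i(\mathbb H\setminus D_i)\subset D_i.$$

For a word $s_{i_1}\cdots s_{i_n}$ with consecutive indices distinct, the vertices $o,\ s_{i_1}o,\ s_{i_1}s_{i_2}o,\dots$ form a nonbacktracking path. Every nonbacktracking path from $o$ arises from exactly one such word. This proves the first assertion.

Fix $z_0\in\mathbb H\setminus\bigcup D_i$. The word above maps $z_0$ into $D_{i_1}$, so $\Lambda$ is discrete.

An element $y\in\Lambda$ of infinite order is consequently hyperbolic or parabolic on $\mathbb H$. The boundary point $y^+=\lim_{n\to\infty} y^nz_0$ is independent of the base point, so it is equivariant under conjugation. The element $y$ also has an attracting end in the tree. If the ray from $o$ to that end passes through $v_i$, then the reduced word for $y^n$ begins with $s_i$ for large $n$. Hence

$$\text{if the attracting end of }y\text{ lies beyond }v_i,\text{ then }y^+\in I_i.\tag{3}$$

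**Intersections.** Suppose $\Lambda\cap g\Lambda g^{-1}$ is nonamenable. Since $\Lambda$ is virtually free, this intersection contains a free group of rank two. It therefore contains elements $h_1,h_2,h_3$ of infinite order with distinct attracting ends in the tree.

Let $m$ be the centre of the tripod spanned by these ends. Write $m=\lambda o$ and $g^{-1}m=\lambda'o$, with $\lambda,\lambda'\in\Lambda$. Then $\gamma=\lambda^{-1}g\lambda'$ fixes $o$, so $\gamma\in\Gamma$. The elements
$$y_j=\lambda^{-1}h_j\lambda,\qquad y_j'=\gamma^{-1}y_j\gamma=\lambda'^{-1}(g^{-1}h_jg)\lambda'\qquad(j=1,2,3)$$
all belong to $\Lambda$. For each of the two triples, the attracting ends span a tripod centred at $o$.

By (3), both $(y_j^+)_j$ and $((y_j')^+)_j$ are separated triples. The element $\gamma$ maps the second to the first. By (2), $\gamma=e$, and so $g\in\Lambda$. ∎

### 3.3 A criterion for temperedness

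Here $\mathcal G$ is the closure of $G$ in $\mathrm{PGL}_2(\mathbb Q_p)$, and $K$ is the image of $\mathrm{SL}_2(\mathbb Z_p)$. The group $\mathcal G$ contains the image of $\mathrm{SL}_2(\mathbb Q_p)$, so it is open, normal and of finite index.

Put $f=1_{KwK}/\operatorname{vol}(K)$, and note that
$$KwK=\{g\in\mathcal G: go\text{ is adjacent to }o\}=\bigsqcup_i s_iK.$$
For a unitary representation $\kappa$ of $\mathcal G$, the operator $\kappa(f)$ equals $\sum_i\kappa(s_i)$ on the $K$-fixed vectors and vanishes on their orthogonal complement. In particular, $\|\kappa_\pi(f)\|=\|T_\pi\|$.

We use Kesten's theorem [Ke]: the adjacency operator of the $(p+1)$-regular tree has spectrum $[-2\sqrt p,2\sqrt p]$, and its spectral measure at a vertex has this support.

**Lemma 2.** *For a unitary representation $\kappa$ of $\mathcal G$, the following are equivalent:*

1. *$\kappa$ is tempered;*
2. *$\kappa|_G$ is weakly contained in $\lambda_{\mathcal G}|_G$;*
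3. *$\|\kappa(f)\|\le2\sqrt p$.*

Condition 2 is the formulation used in [R1].

*Proof.* The implication 1⇒2 is immediate. Since $\Lambda\cap K=\{e\}$, the restriction $\lambda_{\mathcal G}|_\Lambda$ is a multiple of $\lambda_\Lambda$. Kesten's theorem then gives 2⇒3.

Assume 3, and induce $\kappa$ to a representation $\kappa'$ of $\mathrm{PGL}_2(\mathbb Q_p)$. Since $\mathcal G$ is vertex-transitive, its coset representatives can be chosen in $\mathrm{PGL}_2(\mathbb Z_p)$. Conjugation by these representatives preserves $f$, so $\|\kappa'(f)\|\le2\sqrt p$.

The nontempered irreducible unitary representations of $\mathrm{PGL}_2(\mathbb Q_p)$ are the twists of the trivial representation and of the unramified complementary series by characters $\chi\circ\det$ with $\chi^2=1$ (see [Bu, Chapter 4]). Each has a $K$-fixed vector on which $f$ acts by
$$\chi(p)\,(p^{1/2+s}+p^{1/2-s}),\qquad 0<s\le\tfrac12 .$$
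This number has absolute value greater than $2\sqrt p$, so none of these representations is weakly contained in $\kappa'$. Therefore $\kappa'$ is tempered, and so is $\kappa\subset\kappa'|_{\mathcal G}$. ∎

### 3.4 The Ramanujan extension

Lift each $s_i$ to an involution $\tilde s_i\in\widetilde G$. Since $\Lambda$ is a free product, these lifts generate a copy $\Lambda'$ of $\Lambda$, and the preimage of $\Lambda$ is $\mathbb T\times\Lambda'$. Induce the character $(z,\lambda)\mapsto z$ from this preimage to a representation $\tilde\pi$ of $\widetilde G$. Let $\pi$ be the corresponding $\omega$-representation of $G$.

Its Hilbert space is an orthogonal sum of lines indexed by $G/\Lambda$ and permuted by $G$. A unit vector $\xi$ in the line indexed by $\Lambda$ is fixed by $\Lambda'$.

By Proposition 1, $G=\Gamma\Lambda$ and $\Gamma\cap\Lambda=\{e\}$. Thus $(\pi(\gamma)\xi)_{\gamma\in\Gamma}$ is an orthonormal basis, and $\pi$ is an extension. The map $x\mapsto x\xi$ identifies $L^2(\pi(\Gamma)')$ with $\mathcal H$, and
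$$\Big(\sum_i s_i\cdot x\Big)\xi=\sum_i\tilde\pi(\tilde s_i)\,x\xi .$$
Hence $T_\pi$ is unitarily equivalent to the restriction of $\sum_i\tilde\pi(\tilde s_i)$ to $\xi^\perp$.

As a representation of $\Lambda'\cong\Lambda$, the space $\xi^\perp$ is a direct sum of representations induced from characters of groups $\Lambda\cap g\Lambda g^{-1}$ with $g\notin\Lambda$. These groups are amenable, so this representation is weakly contained in $\lambda_\Lambda$. Therefore
$$\|T_\pi\|\le\Big\|\sum_i\lambda_\Lambda(s_i)\Big\|=2\sqrt p .$$
Lemma 2 now proves part 2.

### 3.5 The essential spectrum

Let $\pi$ be any extension. Choose $\xi$ so that $(\pi(\gamma)\xi)_\gamma$ is an orthonormal basis, and let $a$ be the projection onto $\mathbb C\xi$. Define unitaries $u_\gamma\in\pi(\Gamma)'$ by
$$u_\gamma\pi(\delta)\xi=\pi(\delta)\pi(\gamma)\xi.$$
They are orthonormal in $L^2(\pi(\Gamma)')$, and $u_e=1$.

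For a double coset $E$, put $T_Ex=\sum_{g\in E/\Gamma}g\cdot x$. The function $t(y)=|\langle\pi(y)\xi,\xi\rangle|$ satisfies $\sum_{y\in E}t(y)^2=|E/\Gamma|<\infty$. Since $u_\gamma=\sum_{\delta\in\Gamma}\delta\cdot(u_\gamma a)$, we have $T_Eu_\gamma=\sum_{y\in E}y\cdot(u_\gamma a)$. Evaluating at $\xi$ gives
$$|\langle T_Eu_\gamma,u_\gamma\rangle|\le\sum_{y\in E}t(y)\,t(\gamma^{-1}y\gamma).\tag{4}$$

Centralizers of nontrivial elements of $\mathrm{PSL}_2(\mathbb R)$ are abelian. So conjugation by $\Gamma$ has only infinite orbits on $G\setminus\{e\}$. By Neumann's separation lemma, every finite subset of $G\setminus\{e\}$ can be conjugated off itself. We can therefore choose distinct $\gamma_n\ne e$ such that $\gamma_n^{-1}y\gamma_n$ leaves every finite set, for each $y\ne e$. Along this sequence, (4) tends to zero for every $E\ne\Gamma$.

The power $T_\pi^j$ is a finite linear combination of the operators $T_E$. The coefficient of $T_\Gamma=1$ is the number of closed walks of length $j$ at $o$. Thus the spectral measures of $T_\pi$ at $u_{\gamma_n}$ converge to the spectral measure of the tree.

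If a continuous function $F\ge0$ vanishes on the essential spectrum, then $F(T_\pi)$ is compact. Since $u_{\gamma_n}\to0$ weakly, $F$ has integral zero against the limit measure. Hence the essential spectrum contains $[-2\sqrt p,2\sqrt p]$. Together with Lemma 2, this proves part 3.

### 3.6 All values occur

By part 3 and the triangle inequality, both the norm and the essential norm lie in $[2\sqrt p,p+1]$. Both equal $2\sqrt p$ for the extension $\pi$ of §3.4.

By part 1, choose $\omega$-representations $\pi_n$ of dimension $2^{-n}$ for $n\ge1$. Their direct sum has dimension one, so it is an extension. Its commutant is infinite-dimensional, so its Hecke operator has the eigenvalue $p+1$ with infinite multiplicity. By §3.1, this extension is equivalent to some $\pi_u$.

Formula (1) gives
$$T_{\pi_u}x=\sum_{\gamma\in\Gamma/\Gamma_0}\gamma\cdot\Big(u\,\big(w\cdot(u^*xu)\big)\,u^*\Big),$$
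where the dots refer to $\pi$. Consequently
$$\|T_{\pi_u}-T_{\pi_{u'}}\|\le4(p+1)\|u-u'\|.$$
The unitary group of a von Neumann algebra is path-connected in norm. The intermediate value theorem, applied to the norm and to the essential norm, proves part 4. ∎

*Proof of the Corollary.* Let $\pi,\pi'$ be extensions with the same multiplier, conjugated so that they agree on $\Gamma$. The unitary $c_g=\pi'(g)\pi(g)^*$ commutes with $\pi(\Gamma\cap g\Gamma g^{-1})$, so it belongs to $P_0$. Moreover
$$c_{gh}=c_g\,\alpha_\pi(g)(c_h),\qquad\alpha_{\pi'}(g)=\operatorname{Ad}c_g\circ\alpha_\pi(g).$$
Thus $\alpha_{\pi'}$ is a cocycle perturbation of $\alpha_\pi$.

Choose one $\pi'$ with $\|T_{\pi'}\|=2\sqrt p$ and another with $2\sqrt p<\|T_{\pi'}\|<p+1$. Only the first is Ramanujan, in either formulation of Lemma 2. Both actions are ergodic, since a nonscalar invariant element would give the eigenvalue $p+1$. ∎

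## 4. Proof of Theorem B

We transfer multipliers from $H$ to $L=\mathbf G(k_{\mathfrak p})$ and use the rigidity of $L$ to obtain an intertwiner $\pi\to\pi\otimes\lambda_H$. Its coefficients are compact operators, on which the action of $G_0$ extends continuously to $H$.

The transfer adapts Ishan's induction of multipliers through von Neumann couplings [Is]; see [Ve] for a related use of invariant means. Passing to an algebra of continuous elements is familiar from operator-algebraic superrigidity [CP].

### 4.1 Results used

The following facts are standard [PR]. The group $H$ is connected and semisimple, with finite centre and no compact factors, and $\Gamma$ is a lattice in it. The group $\mathbf G(k)$ commensurates both $\Gamma$ and $G_0$. By strong approximation, $G_0$ is dense in $H$ and in $L$.

In particular, $G_0/\Gamma=L/K_{\mathfrak p}$, where $K_{\mathfrak p}=\mathbf G(\mathcal O_{\mathfrak p})$. We identify bi-$\Gamma$-invariant functions on $G_0$ with bi-$K_{\mathfrak p}$-invariant functions on $L$.

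A function $\phi$ on a locally compact group is a *Herz–Schur multiplier* if
$$\phi(x^{-1}y)=\langle\beta(y),\beta'(x)\rangle\tag{5}$$
for bounded continuous maps $\beta,\beta'$ into a Hilbert space. Its norm $\|\phi\|_{cb}$ is the infimum of $\|\beta\|_\infty\|\beta'\|_\infty$.

**Weak amenability [CH].** There are multipliers $\phi_j\in C_c(H)$ with $\sup_j\|\phi_j\|_{cb}<\infty$ and $\phi_j\to1$ uniformly on compact sets. This is proved in [CH] for simple groups of real rank one with finite centre, and it passes to finite products.

**Higher-rank rigidity [dlS, Theorem 1.3].** There are compactly supported probability measures $m_n$ on $L$ and numbers $\varepsilon_n\to0$ with the following property. For every Herz–Schur multiplier $F$ on $L$, the limit $m(F)=\lim_n\int F\,dm_n$ exists, is invariant under left and right translations of $F$, and satisfies
$$\Big|m(F)-\int F\,dm_n\Big|\le\varepsilon_n\|F\|_{cb}.\tag{6}$$

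This is a special case of de la Salle's version of the strong property (T) of Lafforgue and Liao. Apply his theorem to the two-step representation $\mathbb C\to V\to\mathbb C$ given by $\pi_0(y)1=\beta(y)$ and $\pi_1(x)=\langle\,\cdot\,,\beta'(x^{-1})\rangle$.

### 4.2 Transfer of multipliers

Let $\pi$ be a $\Gamma$-finite projective representation of $G_0$, with $\Gamma$-density $a$. Put
$$d=\operatorname{Tr}a,\qquad a_x=x\cdot a,\qquad \psi(x)=d^{-1}\operatorname{Tr}(a\,a_x)\ge0 .$$
For every coset $c\in G_0/\Gamma$ we have $\sum_{x\in c}a_x=1$, and hence $\sum_{x\in c}\psi(x)=1$. For a bounded function $\phi$ on $G_0$, define
$$\widehat\phi(g)=\frac1{|\Gamma g\Gamma/\Gamma|}\sum_{x\in\Gamma g\Gamma}\psi(x)\phi(x).$$
This is an average against a probability measure on the double coset. We regard $\widehat\phi$ as a function on $L$.

For a bounded map $\beta$ from $G_0$ to a Hilbert space $V$, define
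$$X^\beta_c:\mathcal H\to\mathcal H\otimes V,\qquad X^\beta_c\xi=\sum_{x\in c}a_x\xi\otimes\beta(x).$$
To see that this is well defined, let $J\xi=(a_x^{1/2}\xi)_{x\in c}$, which is an isometry. Let $M$ be the diagonal operator $(\xi_x)\mapsto(\xi_x\otimes\beta(x))$. Then $X_c^\beta=(J^*\otimes1)MJ$. It follows that the finite partial sums have norm at most $\|\beta\|_\infty$, and that they and their adjoints converge strongly.

**Lemma 3.** *If (5) holds on $G_0$, then $(X_{g\Gamma}^{\beta'})^*X_{h\Gamma}^\beta\in P_0$, and*
$$\tau\big((X_{g\Gamma}^{\beta'})^*X_{h\Gamma}^\beta\big)=\widehat\phi(g^{-1}h).\tag{7}$$
*Moreover, $\widehat\phi$ is a Herz–Schur multiplier on $L$ with $\|\widehat\phi\|_{cb}\le\|\phi\|_{cb}$.*

*Proof.* We have
$$Z_{c,c'}:=(X_c^{\beta'})^*X_{c'}^\beta=\sum_{x\in c}a_x\sum_{y\in c'}\phi(x^{-1}y)a_y .$$
Thus $g\cdot Z_{c,c'}=Z_{gc,gc'}$, and in particular $Z_{c,c'}\in P_0$. By invariance of $\tau$, it suffices to prove (7) for $g=e$.

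Put $\Delta=\Gamma\cap h\Gamma h^{-1}$, and let $s$ run over representatives of $\Delta\backslash\Gamma$. Set
$$b=\sum_s a_s,\qquad z=\sum_s a_s\sum_{y\in h\Gamma}\phi(s^{-1}y)a_y .$$
Then $b$ is a $\Delta$-density. Each inner sum is a bounded operator, being a coefficient of $X^\beta_{h\Gamma}$, so $z$ is trace-class. Also $Z_{\Gamma,h\Gamma}=\sum_{\delta\in\Delta}\delta\cdot z$, with uniformly bounded partial sums.

For finite $F\subset\Delta$,
$$\operatorname{Tr}\Big(b\sum_{\delta\in F}\delta\cdot z\Big)=\operatorname{Tr}\Big(\Big(\sum_{\delta\in F}\delta^{-1}\cdot b\Big)z\Big).$$
Passing to the limit gives $\operatorname{Tr}(bZ_{\Gamma,h\Gamma})=\operatorname{Tr}z$. Therefore
$$\tau(Z_{\Gamma,h\Gamma})=\frac1{[\Gamma:\Delta]}\sum_s\sum_{y\in h\Gamma}\phi(s^{-1}y)\psi(s^{-1}y)=\widehat\phi(h),$$
because the cosets $s^{-1}h\Gamma$ partition $\Gamma h\Gamma$.

Finally, extend $\tau$ by Hahn–Banach to a state $\tilde\tau$ on $B(\mathcal H)$. The form $(X,Y)\mapsto\tilde\tau(Y^*X)$ on $B(\mathcal H,\mathcal H\otimes V)$ is positive semidefinite, and its seminorm is at most the operator norm. So (7) is a factorization of $\widehat\phi$ of the form (5), by locally constant maps on $L$ bounded by $\|\beta\|_\infty$ and $\|\beta'\|_\infty$. ∎

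### 4.3 An intertwiner

Write $\lambda=\lambda_H$.

**Lemma 4.** *There is a nonzero bounded operator $Y:\mathcal H\to\mathcal H\otimes L^2(H)$ such that*
$$Y\pi(g)=(\pi(g)\otimes\lambda(g))Y\qquad(g\in G_0).$$

*Proof.* Restrict the multipliers $\phi_j$ of §4.1 to $G_0$. By Lemma 3, the norms $\|\widehat\phi_j\|_{cb}$ are bounded. By dominated convergence, $\widehat\phi_j\to1$ on each double coset, and hence uniformly on compact subsets of $L$. Inequality (6) gives $m(\widehat\phi_j)\to1$. Fix $j$ with $m(\widehat\phi_j)\ne0$.

Choose $v\in C_c(H)$ that is nonnegative everywhere and positive on $\{e\}\cup\operatorname{supp}\phi_j$. After scaling $v$, the function $\Phi(h)=\langle\lambda(h)v,v\rangle$ dominates $|\phi_j|$. Then $\widehat\Phi\ge|\widehat\phi_j|$, so $m(\widehat\Phi)>0$.

Let $G_0$ act on $B(\mathcal H,\mathcal H\otimes L^2(H))$ by
$$g\cdot X=(\pi(g)\otimes\lambda(g))X\pi(g)^*.$$
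On the operators fixed by some member of $\mathcal S$, the formula $\langle X,X'\rangle=\tau(X'^*X)$ defines a $G_0$-invariant inner product. Let $\mathcal W$ be the completion.

Put $X_c=X_c^\beta$ with $\beta(x)=\lambda(x)v$. Then $g\cdot X_c=X_{gc}$. For a convex combination $X=\sum_i t_iX_{g_i\Gamma}$, formula (7) gives
$$\langle g\cdot X,X_\Gamma\rangle=\sum_i t_i\widehat\Phi(gg_i)\qquad(g\in G_0).$$
The right side is a continuous function on $L$ with mean $m(\widehat\Phi)$. Since $G_0$ is dense in $L$,
$$\|X\|_{\mathcal W}\,\|X_\Gamma\|_{\mathcal W}\ge m(\widehat\Phi)>0.$$
Hence the element $\zeta$ of least norm in the closed convex hull of the $X_c$ is nonzero. It is $G_0$-fixed by uniqueness.

It remains to represent $\zeta$ by a bounded operator. Choose convex combinations $Y_n\to\zeta$. Averaging each over its finite $\Gamma$-orbit, we may assume that the $Y_n$ are $\Gamma$-fixed. Their operator norms are at most $\|v\|_2$, and
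$$\|Y_n-Y_{n'}\|_{\mathcal W}^2=d^{-1}\|(Y_n-Y_{n'})a^{1/2}\|_{HS}^2,$$
where $HS$ denotes the Hilbert–Schmidt norm.

By equivariance, $Y_n$ converges pointwise on the range of each $\pi(\gamma)a^{1/2}$. These ranges span a dense subspace, so $Y_n$ converges strongly to a bounded $\Gamma$-fixed operator $Y$. Moreover $Y_na^{1/2}\to Ya^{1/2}$ in Hilbert–Schmidt norm, so $Y=\zeta$ in $\mathcal W$. Since $\tau$ is faithful, $g\cdot Y=Y$ as operators for all $g\in G_0$. ∎

### 4.4 Proof of part 1

For $f\in C_c(H)$, let $Y_f\in B(\mathcal H)$ be the composition of $Y$ with the map $\xi\otimes F\mapsto\langle F,f\rangle\xi$. Then
$$g\cdot Y_f=Y_{\lambda(g)f},\qquad\|Y_f\|\le\|Y\|\,\|f\|_2,\tag{8}$$
and $Y_f\ne0$ for some $f$.

We claim that $Y_f$ is Hilbert–Schmidt. Since $\Gamma$ is discrete, the translates $\gamma\operatorname{supp}f$ cover each point of $H$ at most $N_f$ times, for some finite $N_f$. By Cauchy–Schwarz,
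$$\sum_{\gamma\in\Gamma}|\langle F,\lambda(\gamma)f\rangle|^2\le N_f\|f\|_2^2\,\|F\|_2^2\qquad(F\in L^2(H)).$$
Using $\sum_\gamma a_\gamma=1$, and applying this inequality coordinatewise, we get
$$\|Y_f\|_{HS}^2=\sum_\gamma\|Y_f\pi(\gamma)a^{1/2}\|_{HS}^2=\sum_\gamma\|Y_{\lambda(\gamma^{-1})f}\,a^{1/2}\|_{HS}^2\le N_f\|f\|_2^2\,\|Ya^{1/2}\|_{HS}^2<\infty .$$

Let $\mathcal B$ consist of the compact operators $x$ such that $\|g\cdot x-x\|\to0$ as $g\in G_0$ tends to $e$ in $H$. It is a $G_0$-invariant C\*-algebra. By (8) and the claim, it is nonzero. Its orbit maps are uniformly continuous and $G_0$ is dense, so the action extends to a pointwise norm-continuous action of $H$ on $\mathcal B$.

Every C\*-algebra of compact operators has, on its essential subspace, the form
$$\bigoplus_i\mathcal K(\mathcal E_i)\otimes1_{\mathcal F_i},\qquad\dim\mathcal F_i<\infty .$$
The group $H$ permutes the summands of $\mathcal B$. Nonzero projections in different summands are at distance $1$, so the connected group $H$ preserves each summand.

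Fix a summand $\mathcal K(\mathcal E)\otimes1_{\mathcal F}$. The action of $H$ on it is implemented by a continuous projective representation $\sigma$ on $\mathcal E$. The subspace $\mathcal E\otimes\mathcal F$ is $\pi(G_0)$-invariant. On this subspace, $(\sigma(g)^*\otimes1)\pi(g)$ commutes with $\mathcal K(\mathcal E)\otimes1$. Hence
$$\pi(g)|_{\mathcal E\otimes\mathcal F}=\sigma(g)\otimes\rho(g)$$
for a projective representation $\rho$ on $\mathcal F$.

Compress $a$ to $\mathcal E\otimes\mathcal F$ and take the normalized partial trace over $\mathcal F$. The result is a $\Gamma$-density for $\sigma$, so $\sigma$ is $\Gamma$-finite.

Thus every $\Gamma$-finite representation has a nonzero summand of the required form. Nonzero subrepresentations are again $\Gamma$-finite, so a maximal orthogonal family of such summands exhausts $\mathcal H$. This proves part 1.

### 4.5 Uniqueness, and proof of part 2

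Let $\widetilde H$ be the universal cover of $H$, and let $\pi$ be a projective representation of a dense subgroup $G_1\le H$. A continuous unitary representation $\Sigma$ of $\widetilde H$ on $\mathcal H$ is called a *Lie part* of $\pi$ if there is a strongly compact subgroup $C\subset\mathcal U(\Sigma(\widetilde H)')$ such that
$$\pi(g)\in\Sigma(\tilde g)\,C$$
for every $g\in G_1$ and every lift $\tilde g$.

**Lemma 5.** *A Lie part is unique if it exists.*

*Proof.* Given $(\Sigma,C)$ and $(\Sigma',C')$, consider the closed subgroup
$$R=\{(h,c,c')\in\widetilde H\times C\times C':\ \Sigma(h)c=\Sigma'(h)c'\}.$$
Its projection to $\widetilde H$ is dense, and it is closed because $C\times C'$ is compact. So this projection is onto.

Let $Q$ be the closure of the projection of $R$ to $C\times C'$. Put $Q_0=\{q:(e,q)\in R\}$, a closed normal subgroup of $Q$. The image of $R$ in $\widetilde H\times Q/Q_0$ is the graph of a homomorphism $\widetilde H\to Q/Q_0$. This homomorphism is continuous, since its graph is closed and its target is compact.

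A connected semisimple Lie group without compact factors has no nontrivial continuous homomorphism to a compact group. Hence $(h,1,1)\in R$ for all $h$, which means $\Sigma=\Sigma'$. ∎

Now let $G_0\le G\le\mathbf G(k)$, and let $\pi$ be a $\Gamma$-finite projective representation of $G$. Decompose $\pi|_{G_0}=\bigoplus_j\sigma_j\otimes\rho_j$ by part 1, with $\rho_j$ acting on $\mathcal F_j$.

By Bargmann's theorem [Ba], each $\sigma_j$ lifts to a unitary representation $\tilde\sigma_j$ of $\widetilde H$. Then $\Sigma=\bigoplus_j\tilde\sigma_j\otimes1$ is a Lie part of $\pi|_{G_0}$, with $C=\prod_j\big(1\otimes\mathcal U(\mathcal F_j)\big)$.

For $g\in G$, the representation
$$h\mapsto\pi(g)\,\Sigma(\tilde g^{-1}h\tilde g)\,\pi(g)^*$$
is a Lie part of $\pi|_{gG_0g^{-1}}$. The group $G_0\cap gG_0g^{-1}$ has finite index in $G_0$, so it is dense in the connected group $H$. By Lemma 5, this representation equals $\Sigma$. Consequently
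$$\pi(g)\in\Sigma(\tilde g)\,\Sigma(\widetilde H)'\qquad(g\in G).\tag{9}$$

Suppose $\pi$ is irreducible. By (9), the centre of $\Sigma(\widetilde H)''$ commutes with $\pi(G)$, so $\Sigma$ is a factor representation. Connected semisimple Lie groups are of type I [HC]. Thus $\Sigma=\sigma\otimes1_{\mathcal F}$ with $\sigma$ irreducible, and we regard $\sigma$ as a projective representation of $H$. By (9), $\pi=\sigma|_G\otimes\rho$, and $\rho$ must be irreducible.

Each $\tilde\sigma_j$ is a multiple of $\sigma$. Hence $\sigma$ is $\Gamma$-finite and $d_\pi=d_\sigma\dim\mathcal F$. Since $d_\sigma>0$, the space $\mathcal F$ is finite-dimensional.

If $b$ is a $\Gamma$-density for $\sigma$, unfolding over $H/\Gamma$ gives
$$\int_H\langle\sigma(h)b\sigma(h)^*\eta,\eta\rangle\,dh=\operatorname{vol}(H/\Gamma)\,\|\eta\|^2 .$$
Since $b$ dominates a positive multiple of a rank-one projection, $\sigma$ is square-integrable.

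Conversely, let $\sigma$ be irreducible and square-integrable, and let $\rho$ be irreducible and finite-dimensional. Let $q$ be a rank-one projection and $\Omega$ a fundamental domain for $\Gamma\backslash H$. By the Schur orthogonality relations,
$$\Big(\deg(\sigma)\int_\Omega\sigma(h)q\sigma(h)^*\,dh\Big)\otimes1$$
is a $\Gamma$-density for $\sigma|_G\otimes\rho$. Its trace is $\operatorname{vol}(H/\Gamma)\deg(\sigma)\dim\rho$.

By Lemma 5, a unitary commuting with $\sigma|_G\otimes\rho$ also commutes with its Lie part $\tilde\sigma\otimes1$. It therefore lies in $1\otimes\rho(G)'=\mathbb C1$. So $\sigma|_G\otimes\rho$ is irreducible. ∎

**Remark.** The rank hypothesis at $\mathfrak p$ cannot be omitted. The extension of §3.4 is irreducible, since $\|T_\pi\|<p+1$, and it satisfies $|\langle\pi(g)\xi,\xi\rangle|=1_\Lambda(g)$. Suppose it had the form $\sigma\otimes\rho$, with $\sigma$ continuous and $\rho$ finite-dimensional. Choose distinct $g_n\in G$ tending to $e$ in $\mathrm{PSL}_2(\mathbb R)$, with $\rho(g_n)$ convergent. Then $\pi(g_n^{-1}g_{n+1})\to1$ modulo scalars, so $g_n^{-1}g_{n+1}\in\Lambda$ for large $n$. This contradicts the discreteness of $\Lambda$.
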